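\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Canonical labelling of random linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, over any fixed finite field and for every dimension $k=k(n)$, a uniformly random linear code of length $n$ can be put in canonical form under permutations of the coordinates in expected polynomial time. The same holds for monomial equivalence over $\F_3$ and $\F_4$. Polynomial time for random codes was predicted by the heuristic analysis of Sendrier's support splitting algorithm, while the best proved bound that we know of was quasi-polynomial.
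\end{abstract}

\section{Introduction}

An \emph{$[n,k]$ code} over the finite field $\F=\F_q$ is a $k$-dimensional subspace of $\F^n$. Two codes are \emph{permutation equivalent} if a permutation of the coordinates maps one to the other, and \emph{monomially equivalent} if this can be done when the coordinates may also be multiplied by non-zero scalars. A \emph{canonical form} assigns to each code $C$ an equivalent code $\can(C)$, so that equivalent codes are assigned the same code. Computing a canonical form therefore decides equivalence. Graph isomorphism reduces to permutation equivalence of binary codes~\cite{PR}, and the known worst-case algorithms for the latter problem take exponential time~\cite{BCGQ,Bennett}.

For graphs, the average case has long been understood. Almost all graphs can be canonically labelled in linear time~\cite{BES}, and the exceptions are rare enough for the expected time to be linear as well~\cite{BK}. Random codes are believed to be easy too. The belief rests on the \emph{support splitting algorithm} of Sendrier~\cite{SSA}, which uses the \emph{hull} $C\cap C^\perp$ of a code $C$. It colours the coordinates by weight enumerators of hulls of punctured codes, and then repeatedly refines the colouring. The hull of a random code is small~\cite{Hull}, and the algorithm is fast in experiments. Its analysis, however, is heuristic: it assumes that a few refinements separate the coordinates. We are not aware of a proof that any algorithm solves the problem for almost all codes in polynomial time, even for binary codes of rate $1/2$. In this paper we give such a proof, for all dimensions and in expectation.

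It is convenient to treat several notions of equivalence together. Call a subgroup $T$ of $\F^*$ \emph{admissible} if there is an automorphism $t\mapsto\bar t$ of $\F$, of order $1$ or $2$, such that $t\bar t=1$ for all $t\in T$. Two codes are \emph{$T$-equivalent} if one is obtained from the other by permuting the coordinates and multiplying them by elements of $T$. The groups $\{1\}$ and $\{\pm1\}$ are admissible for every $q$, and $\F^*$ is admissible for $q\le4$. We write $\bC\sim\mathcal C_{n,k}$ for a uniformly random $[n,k]$ code over $\F$.

\begin{theorem}\label{thm:main}
Fix a prime power $q$ and an admissible group $T\le\F_q^*$. There is a deterministic algorithm that computes a canonical form under $T$-equivalence of every linear code over $\F_q$, and whose expected running time on $\bC\sim\mathcal C_{n,k}$ is $O(n^{10})$, uniformly in $0\le k\le n$.
\end{theorem}

\begin{remark}
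The exponent is an artefact of a simple implementation. Our algorithm is a refinement procedure of the same kind as support splitting, but we do not analyse Sendrier's algorithm itself. The theorem says nothing about monomial equivalence for $q\ge5$, or about random self-dual codes. Both of these are conjectured to be hard~\cite{SS}, and the former underlies the signature scheme LESS~\cite{LESS}.
\end{remark}

To test equivalence, it is enough that one of the two codes be random.

\begin{corollary}\label{cor:test}
Fix $q$ and $T$ as in Theorem~\ref{thm:main}. Given $\bC\sim\mathcal C_{n,k}$ and an arbitrary second code, which may depend on $\bC$, one can decide whether they are $T$-equivalent, and find an equivalence if they are, in expected time $O(n^{10})$.
\end{corollary}

\paragraph{Related work.} Babai (see~\cite{BCGQ}) showed that permutation equivalence can be decided in time $(2+o(1))^n$. Randomised algorithms with running time $2^{n/2+o(n)}$ were given by Nowakowski~\cite{Now} for random codes over sufficiently large fields, and by Bennett et al.~\cite{Bennett} for all codes. Sendrier and Simos~\cite{SS} extended support splitting, again heuristically, to monomial equivalence over $\F_3$ and $\F_4$. Equivalence under signed permutations arises in the work of Ducas and Gibbons~\cite{DG} on lattice isomorphism.

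The rigorous result closest to ours is due to Bardet, Otmani and Saeed-Taha~\cite{BOS}. They observed that a code with trivial hull is described by the matrix of the orthogonal projection onto it, which can be viewed as an edge-coloured graph. When the hull has dimension $h$, they reduce to this case by guessing $h$ coordinates. Combined with Babai's quasi-polynomial algorithm for graphs~\cite{Babai}, this gives quasi-polynomial expected time on random codes. There are two obstacles to making it polynomial. First, the entries of a random projection matrix are far from independent, so the results for random graphs do not apply to it. Second, $h$ is not bounded with high probability, and the expectation of $n^h$ is superpolynomial for codes of constant rate.

\paragraph{Proof strategy.} The algorithm tries to build an ordered basis of the code without ever referring to the order of the coordinates. A list of codewords colours the coordinates by the columns of the corresponding matrix. Projecting the indicator vectors of the colour classes onto the code gives new codewords, and these refine the colouring. We use the projection matrix of~\cite{BOS}, and, as in~\cite{SSA}, we allow ourselves a search through the hull. As in~\cite{BK}, a slow method is kept for the rare inputs on which refinement fails.

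In the presence of a hull of dimension $h$, the projection of a vector is only defined up to $q^h$ possibilities. We try all of them, but only for the first $j=O(\log\log n)$ codewords. By then there are polylogarithmically many colour classes, and we show that the sums of a hull word over these classes determine the word. This removes the ambiguity from all later steps. The cost of the hull is thus $q^{hj}$ in place of $n^h$, and the expectation of $q^{hj}$ is $n^{o(1)}$.

The codewords found by the algorithm depend on the code in a complicated way. We deal with this by proving that refinement succeeds for all the possible choices at once. Isaev, Makai, McKay, Pra{\l}at, Tan and Zhukovskii~\cite{IMMPTZ} use such a union bound over all initial colourings for random regular graphs. When $k$ is at most polylogarithmic, we can afford a union bound over all bases of the code. For larger $k$ this is too expensive. There we use the fact that every step of the algorithm produces both a word of the code and a word of the dual code. Together, the two conditions have probability about $q^{-n}$, which cancels the number of choices for the new word. As a result, a run of $r$ steps can be compared with a uniformly random $r\times n$ matrix, at the cost of a factor of about $q^{r^2}$.

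\paragraph{Organisation.} Section~\ref{sc:pre} contains the counting estimates and the linear algebra that we need. In Section~\ref{sc:alg} we describe the algorithm, state Theorems~\ref{thm:large} and~\ref{thm:small} on its probability of success, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:test}. The two theorems, for large and for small dimension, are proved in Sections~\ref{sc:large} and~\ref{sc:small}.

\paragraph{Notation.} The field $\F$, its characteristic $p$, the group $T$ and the automorphism $t\mapsto\bar t$ are fixed, and implicit constants may depend on them. In all estimates $n$ is large. We fix an order on $\F$ and order vectors and matrices lexicographically. Codes are represented, and compared, by their generator matrices in reduced row echelon form.

Let $e_1,\dots,e_n$ be the standard basis of $\F^n$, and let $\Omega=\{te_i:t\in T,\ 1\le i\le n\}$. We write $M_n$ for the group of linear maps that permute $\Omega$. Thus the $T$-equivalence classes are the orbits of $M_n$. Orthogonality refers to the non-degenerate form $\langle x,y\rangle=\sum_i x(i)\overline{y(i)}$, which $M_n$ preserves. The hull of the code $C$ under consideration is denoted by $H=C\cap C^\perp$, and its dimension by $h$. Note that $H^\perp=C+C^\perp$. We identify a list $V=(v_1,\dots,v_r)$ of vectors with the $r\times n$ matrix that has these rows, and we put $V_a=(v_1,\dots,v_a)$.

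Finally, let $c\ge2$ be a sufficiently large constant, to be specified in Section~\ref{sc:hull}, and set
\[
R=\lceil(\ln n)^c\rceil,\qquad j=1+\lceil7\log_qR\rceil .
\]
Then $R^7\le q^{j-1}\le qR^7$ and $j=O(\log\log n)$.

\section{Preliminaries}\label{sc:pre}

\subsection{Counting Subspaces}

Let $\gauss ab$ be the number of $b$-dimensional subspaces of $\F^a$. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, we have
\begin{equation}\label{eq:gauss}
q^{b(a-b)}\le\gauss ab\le4q^{b(a-b)}.
\end{equation}
For the same reason, any $b$ linearly independent vectors of $\F^a$ extend to an ordered basis in at least $q^{a(a-b)}/4$ ways.

\begin{lemma}\label{lem:between}
Let $\bC\sim\mathcal C_{n,k}$, and let $U,W\le\F^n$ have dimensions $r\le k$ and $s\le n-k$. Then
\[
\PP\big(U\subseteq\bC\text{ and }W\subseteq\bC^\perp\big)\le4q^{rs-r(n-k)-sk}.
\]
In particular, the bound is $4q^{r^2-rn}$ when $r=s$.
\end{lemma}

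\begin{proof}
The event says that $U\subseteq\bC\subseteq W^\perp$. Its probability is either $0$ or $\gauss{n-r-s}{k-r}\big/\gauss nk$, and~\eqref{eq:gauss} bounds this ratio by $4q^{(k-r)(n-k-s)-k(n-k)}$.
\end{proof}

Sendrier~\cite{Hull} determined the limiting distribution of the dimension of the hull. We only need the following tail bound, which we prove in order to have it for all $k$ and for both kinds of form.

\begin{lemma}\label{lem:hull}
For $\bC\sim\mathcal C_{n,k}$ and every integer $a\ge0$, we have $\PP(h\ge a)\le16q^{-a(a-1)/2}$. Consequently, $\EE\,q^{hj}=n^{o(1)}$.
\end{lemma}

\begin{proof}
We may assume that $a\le\min\{k,n-k\}$. There are at most $\prod_{i=0}^{a-1}q^{n-i}$ lists of $a$ linearly independent and pairwise orthogonal vectors. An $a$-dimensional space has at least $q^{a^2}/4$ ordered bases, so at most $4q^{an-a^2-a(a-1)/2}$ such spaces $U$ satisfy $U\subseteq U^\perp$. By Lemma~\ref{lem:between}, each of them lies in the hull with probability at most $4q^{a^2-an}$. This gives the first assertion. It follows that
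\[
\EE\,q^{hj}\le16\sum_{a\ge0}q^{aj-a(a-1)/2}=O\big(q^{(j+1/2)^2/2}\big)=n^{o(1)}.\qedhere
\]
\end{proof}

\subsection{Class Vectors}

Let $V$ be a list of $r$ vectors, and let $\gamma_1,\dots,\gamma_n\in\F^r$ be its columns. The group $T$ acts freely on $\F^r\setminus\{0\}$ by scalar multiplication. Consider an orbit that contains at least one column, and let $\gamma$ be its least element. The corresponding \emph{class} is $\{i:\gamma_i\in T\gamma\}$, and its \emph{class vector} $y_\gamma\in\F^n$ is defined by
\[
y_\gamma(i)=\begin{cases}t&\text{if }\gamma_i=t\gamma\text{ with }t\in T,\\0&\text{if }\gamma_i\notin T\gamma.\end{cases}
\]
For $T=\{1\}$ these are the indicator vectors of the sets of equal non-zero columns. The class vectors have disjoint non-empty supports, and we order them according to $\gamma$. Their span is denoted by $\A(V)$. We write $\A(S,V)$ when the list is the concatenation of $S$ and $V$.

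For $g\in M_n$, the class vectors of $gV$ are the images under $g$ of the class vectors of $V$, in the same order. We shall also use the following two facts without comment.
\begin{itemize}
\item Every member of $V$ lies in $\A(V)$. Indeed, $v_l=\sum_\gamma\gamma(l)y_\gamma$.
\item If every member of $V$ lies in $\A(V')$, then $\A(V)\subseteq\A(V')$. Indeed, on a class of $V'$ with class vector $y'$, the columns of $V$ are $y'(i)\gamma$ for some fixed $\gamma$, and they vanish outside the classes of $V'$.
\end{itemize}

If $V$ is an ordered basis of a code $C$, we define its \emph{normal form} $N(V)$ as follows. Replace every column by the least element of its $T$-orbit, sort the columns, and take the row space. The code $N(V)$ is $T$-equivalent to $C$, and $N(gV)=N(V)$ for all $g\in M_n$.

\subsection{Random Matrices}

Call an $r\times n$ matrix $V$ \emph{typical} if it has the following three properties.
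\begin{itemize}
\item[(T1)] With $a=\min\{r,j\}$, every vector of $\F^a$ occurs at least three times as a column of $V_a$.
\item[(T2)] If $r\ge j$, then no non-trivial linear combination of the rows of $V$ is orthogonal to $\A(V_j)$.
\item[(T3)] If $r\ge R$, then $e_i\in\A(V)$ for all but at most $2\sqrt n$ indices $i$.
\end{itemize}

\begin{lemma}\label{lem:typical}
For $0\le r\le R^3$, a uniformly random $r\times n$ matrix over $\F$ is typical with probability at least $1-e^{-R^7/2}$.
\end{lemma}

\begin{proof}
Since $q^j$ is polylogarithmic in $n$, property (T1) fails with probability at most $q^j\cdot3n^2(1-q^{-j})^{n-2}\le e^{-\sqrt n}$.

For (T2), fix $\lambda\in\F^r\setminus\{0\}$ and let $v=\lambda V$. Suppose first that $\lambda(l)\ne0$ for some $l>j$. Expose $V_j$, and assume that it satisfies (T1). It then has $(q^j-1)/|T|\ge q^{j-1}$ class vectors. The vector $v$ is still uniformly random, so its products with these class vectors are independent and uniform in $\F$. They all vanish with probability at most $2^{-R^7}$.

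Suppose now that $\lambda$ is supported on the first $j$ positions, and regard it as a vector in $\F^j$. Let $n_\gamma$ be the number of columns of $V_j$ in the orbit $T\gamma$. Since $t\bar t=1$ on $T$, we have $\langle v,y_\gamma\rangle=n_\gamma\,(\lambda\cdot\gamma)$. There are $m=(q^j-q^{j-1})/|T|\ge R^7$ orbits on which $\lambda\cdot\gamma\ne0$, and $v$ is orthogonal to $\A(V_j)$ only if $p$ divides $n_\gamma$ for all of them. For $\theta\in\F_p^m$, define $f_\theta:\F^j\to\mathbb C$ to be $e^{2\pi\mathrm i\theta(l)/p}$ on the $l$-th of these orbits, and $1$ elsewhere. The probability that all $m$ counts are divisible by $p$ equals
\[
p^{-m}\sum_{\theta\in\F_p^m}\Big(q^{-j}\sum_{\gamma\in\F^j}f_\theta(\gamma)\Big)^n.
\]
If $\theta\ne0$, then $f_\theta$ takes the value $1$ at $0$ and takes another $p$-th root of unity somewhere else. Hence $|\sum_\gamma f_\theta(\gamma)|\le q^j-\kappa$, where $\kappa=2-2\cos(\pi/p)>0$. The probability is therefore at most $2^{-R^7}+\exp(-\kappa nq^{-j})$. Summing over $\lambda$, we find that (T1) holds and (T2) fails with probability at most $q^{R^3}\big(2^{-R^7}+e^{-\sqrt n}\big)$.

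For (T3), call a column \emph{repeated} if it is zero or lies in the $T$-orbit of an earlier column. Given the earlier columns, this has probability at most $qn\cdot q^{-R}$. So there are at least $b=\lceil\sqrt n\rceil$ repeated columns with probability at most $(qn^2q^{-R})^b\le e^{-\sqrt n}$. The number of indices $i$ with $e_i\notin\A(V)$ is at most twice the number of repeated columns. Adding the three bounds proves the lemma.
\end{proof}

\subsection{Removing the Hull}\label{sc:hull}

A \emph{frame} for a code $C$ is a list $Y=(y_1,\dots,y_h)$ of vectors such that the functionals $\langle\cdot,y_l\rangle$ form a basis of the dual space of $H$. A frame determines the basis $z_1,\dots,z_h$ of $H$ with $\langle z_l,y_m\rangle=\delta_{lm}$. It also determines the subcode
\[
C'=\{v\in C:\langle v,y_l\rangle=0\text{ for all }l\},
\]
and we have $C=H\oplus C'$. A word of $C'$ that is orthogonal to $C'$ is orthogonal to all of $C$, so it lies in $H\cap C'=\{0\}$. Thus the form is non-degenerate on $C'$. Let $\Pi$ be the projection of $\F^n$ onto $C'$ along $C'^\perp$. If $x\in H^\perp$, then $x-\Pi x$ is orthogonal to both $C'$ and $H$. Therefore
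\begin{equation}\label{eq:proj}
\Pi x\in C\cap(x+C^\perp)\qquad\text{for every }x\in H^\perp.
\end{equation}

The slow method that we keep in reserve relies on the following theorem. Its version for coloured digraphs follows from the version for graphs by the usual encoding of colours and directions by gadgets.

\begin{theorem}[Babai~\cite{Babai}]\label{thm:babai}
A canonical labelling of an $m$-vertex digraph with coloured vertices and arcs can be computed in time $\exp((\log m)^{O(1)})$. That is, one can order the vertices so that isomorphic inputs become identical.
\end{theorem}

We choose the constant $c$ so that this takes time $O(e^R)$ whenever $m\le qn$. The next lemma is the reduction of~\cite{BOS}, adapted to canonical forms.

\begin{lemma}\label{lem:slow}
A canonical form of any code can be computed in time $n^{O(1)}(qn)^he^R$.
\end{lemma}

\begin{proof}
Consider all frames whose members lie in $\Omega$. There are at most $(qn)^h$ of them, and there is at least one, since the coordinate functionals span the dual space of $H$. For each such frame, form the complete digraph on $\Omega$, with loops, in which the vertex $x$ has colour $(\langle z_l,x\rangle)_{l\le h}$ and the arc $(x,x')$ has colour $(\langle x,x'\rangle,\langle\Pi x,x'\rangle)$. Order its vertices by Theorem~\ref{thm:babai}, and let $f_1,\dots,f_n$ be the first vertices of the $n$ orbits of $T$, listed in this order.

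Write $C$ in the orthonormal basis $f_1,\dots,f_n$. The resulting code is $T$-equivalent to $C$. It is spanned by the vectors $(\langle z_l,f_b\rangle)_{b\le n}$ and $(\langle\Pi f_a,f_b\rangle)_{b\le n}$, so it depends only on the isomorphism type of the coloured digraph. The set of these isomorphism types does not change when $C$ is replaced by $gC$ with $g\in M_n$. Hence the least code obtained is a canonical form.
\end{proof}

\section{The Algorithm}\label{sc:alg}

\subsection{A Single Attempt}

Let $C$ be an $[n,k]$ code with $4j\le k\le n/2$. A \emph{seed} of size $s$ is a list $S$ of $s$ vectors of $\Omega$ such that the functionals $\langle\cdot,x\rangle$, $x\in S$, are linearly independent on $C$. Seeds of every size $s\le k$ exist.

Suppose that $V$ is a list of codewords which starts with a basis of $H$. Express the subspace $\A(S,V)\cap H^\perp$ in the ordered basis of class vectors of $(S,V)$, and let $X(S,V)$ be its basis in reduced row echelon form. We call $x\in X(S,V)$ \emph{productive} if $x\notin\Span V+C^\perp$. Since $H^\perp=C+C^\perp$, the set $C\cap(x+C^\perp)$ is a coset of $H$. If $x$ is productive, then this coset is disjoint from $\Span V$.

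An \emph{attempt} with the seed $S$ consists of four steps.
\begin{enumerate}
\item Choose a list $V$ of $\min\{h,j\}$ linearly independent words of $H$.
\item While $V$ has fewer than $j$ members, take the first productive $x\in X(S,V)$, choose a word of $C\cap(x+C^\perp)$, and append it to $V$. If there is no productive vector, the attempt fails.
\item Go through the class vectors of $V$ in order, and select a frame from them greedily. If they contain no frame, the attempt fails. Otherwise compute $z_1,\dots,z_h$ and $\Pi$, and append $z_1,\dots,z_h$ to $V$.
\item While some class vector $y$ of $(S,V)$ satisfies $\Pi y\notin\Span V$, take the first such $y$ and append $\Pi y$ to $V$.
\end{enumerate}
The attempt \emph{succeeds} if $V$ spans $C$ at the end. In this case we delete every member of $V$ that lies in the span of the earlier members, and we output the normal form of the remaining basis.

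Choices are made only in Steps 1 and 2, and there are at most $q^h$ options for each of the $j$ words. So there are at most $q^{hj}$ attempts with a given seed. Each of them takes time $O(n^4)$ by Gaussian elimination.

\begin{lemma}\label{lem:success}
Consider an attempt that reaches Step 4, and let $\A^*$ be the final value of $\A(S,V)$. Then $\Pi\A^*\subseteq\A^*$. If no non-zero word of $C$ is orthogonal to $\A^*$, then the attempt succeeds.
\end{lemma}

\begin{proof}
When Step 4 stops, we have $\Pi\A^*\subseteq\Span V\subseteq\A^*$. Let $v\in C'$ be orthogonal to $\Pi\A^*$. Then $\langle v,y\rangle=\langle v,\Pi y\rangle=0$ for all $y\in\A^*$, and so $v=0$ by the assumption. As the form is non-degenerate on $C'$, this gives $\Pi\A^*=C'$. Hence $\Span V$ contains both $C'$ and $H$.
\end{proof}

\subsection{The Canonical Form}

If $k>n/2$, we put $\can(C)=\can(C^\perp)^\perp$. If $k\le n/2$ and $k<4j$, we let $\can(C)$ be the least normal form of an ordered basis of $C$. In the remaining case, the algorithm goes through the \emph{levels} $s=2,3,\dots,j$. At level $s$ it makes all attempts with all seeds of size $s$. If at least one of them succeeds, it stops and returns the least output found at this level. If no level is successful, it uses Lemma~\ref{lem:slow}.

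Every $g\in M_n$ maps the attempts for $C$ bijectively to the attempts for $gC$, and preserves their success and their outputs. Hence equivalent codes stop at the same level with the same result, and $\can$ is a canonical form.

Some seeds can be skipped. Suppose that $S=(x_1,\dots,x_s)$ and $S'=(x'_1,\dots,x'_s)$ define the same list of functionals on $C$. If $x_l\ne x'_l$, then these two vectors use different coordinates, and the element of $M_n$ that swaps them and fixes all other coordinates fixes every codeword. By linear independence, the swaps for different $l$ involve disjoint sets of coordinates. Their product thus fixes $C$ and maps $S$ to $S'$, so the two seeds give the same outputs. We try only one seed for each list of functionals. Level $s$ then takes time
\begin{equation}\label{eq:level}
O\big(\min\{qn,q^k\}^s\,q^{hj}\,n^4\big).
\end{equation}

The next two theorems show that the algorithm is very unlikely to pass the first few levels.

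\begin{theorem}\label{thm:large}
Let $R^3\le k\le n/2$ and $\bC\sim\mathcal C_{n,k}$. With probability at least $1-e^{-R^2}$, either $h>R$ or every attempt with a seed of size $2$ succeeds.
\end{theorem}

\begin{theorem}\label{thm:small}
Let $4j\le k<R^3$ and $\bC\sim\mathcal C_{n,k}$. There is an event $\mathcal E$ of probability at most $e^{-R^2}$ with the following properties.
\begin{itemize}
\item[(a)] Outside $\mathcal E$, every attempt with a seed of size $s$ succeeds if $h\ge j$ or $s=j$.
\item[(b)] For $5\le s<j$, the probability that $\mathcal E$ does not occur and some attempt with a seed of size $s$ fails is at most $32q^{-k(s+2)}$.
\end{itemize}
\end{theorem}

We first deduce the main results from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dual of a uniformly random code is uniformly random, so we may assume that $k\le n/2$. If $k<4j$, there are at most $q^{k^2}=n^{o(1)}$ bases to examine. So let $k\ge4j$.

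Recall that $\ln n\le\sqrt R$ and $j\le\sqrt R$. By~\eqref{eq:level} and Lemma~\ref{lem:slow}, the whole algorithm takes time at most $\exp\big(O(\max\{h,R\}^{3/2})\big)$ on any input. By Lemma~\ref{lem:hull}, the codes with $h>R$ contribute at most
\[
\sum_{a>R}16q^{-a(a-1)/2}e^{O(a^{3/2})}=o(1)
\]
to the expected time. Any set of codes with $h\le R$ that has probability at most $e^{-R^2}$ also contributes $o(1)$. We may therefore ignore all codes with $h>R$, as well as the exceptional events of Theorems~\ref{thm:large} and~\ref{thm:small}.

By~\eqref{eq:level} and Lemma~\ref{lem:hull}, the levels $s\le5$ take expected time $n^{9+o(1)}$. If $k\ge R^3$, no other level is reached. Suppose that $k<R^3$. By Theorem~\ref{thm:small}(a), Lemma~\ref{lem:slow} is not used, and a level $s+1\ge6$ is reached only if $h<j$. By Theorem~\ref{thm:small}(b), the expected time spent on this level is
\[
O\big(q^{-k(s+2)}\cdot q^{k(s+1)}\,q^{j^2}n^4\big)\le n^{4+o(1)}.
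\]
There are fewer than $j$ such levels, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
We may assume that the two codes have the same length, dimension and hull dimension. Compute $\can(\bC)$, and run on the second code only those stages of the algorithm that were needed for $\bC$. If these do not produce an output, the codes are inequivalent. Otherwise, compare the outputs. Our bounds on the cost of each stage depend only on $n$, $k$ and $h$, so the estimate of the expected time still applies. The algorithm also finds an element of $M_n$ that maps its input to its output, which gives the equivalence.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}: Large Dimension}\label{sc:large}

Throughout this section $R^3\le k\le n/2$, and all seeds have size $2$. We begin by describing the data produced by a partial run.

Let $C$ be a code and let $h\le r\le R$. A \emph{history} of $C$ of length $r$ consists of a seed $S$, a list $V=(v_1,\dots,v_r)$ of words of $C$, and vectors $x_{h+1},\dots,x_r$, with the following properties.
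\begin{itemize}
\item The words $v_1,\dots,v_h$ form a basis of $H$.
\item For $h<i\le r$, we have $x_i\in X(S,V_{i-1})$ and $x_i-v_i\in C^\perp$.
\item Put $w_i=v_i$ for $i\le h$ and $w_i=x_i-v_i$ for $i>h$. Then each of the lists $(v_1,\dots,v_r)$ and $(w_1,\dots,w_r)$ is linearly independent.
\end{itemize}
We write $U\subseteq C$ and $W\subseteq C^\perp$ for the spans of these two lists. Any seed, together with any ordered basis of $H$, is a history of length $h$.

We say that $C$ is \emph{good} if it satisfies the following three conditions.
\begin{itemize}
\item[(G1)] The matrix $V$ of every history is typical.
\item[(G2)] For every history of length less than $R$, no vector of $X(S,V)\setminus(U+W)$ lies in $U+C^\perp$ or in $W+C$.
\item[(G3)] Every non-zero codeword has more than $2\sqrt n$ non-zero entries.
\end{itemize}

\begin{claim}\label{cl:good}
The code $\bC\sim\mathcal C_{n,k}$ is good with probability at least $1-e^{-R^2}$.
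\end{claim}

\begin{claim}\label{cl:extend}
Consider a history of length $r<R$ of a good code. Then $X(S,V)$ contains a productive vector. Moreover, for every productive $x$ and every $v\in C\cap(x+C^\perp)$, setting $x_{r+1}=x$ and $v_{r+1}=v$ gives a history of length $r+1$.
\end{claim}

We show how these claims imply the theorem before proving them.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Claim~\ref{cl:good}, it is enough to prove that every attempt succeeds on a good code $C$ with $h\le R$. Fix an attempt.

If $h\ge j$, extend the words chosen in Step 1 to a basis of $H$. This gives a history of length $h$. If $h<j$, then Step 1 gives a history of length $h$, and Claim~\ref{cl:extend} shows that Step 2 does not fail and extends it to length $j$. In both cases we obtain a history whose first $j$ words $V_j$ form the list at the start of Step 3, and whose words span a space containing $H$. By (G1) and (T2), no non-zero word of $H$ is orthogonal to $\A(V_j)$. So the class vectors of $V_j$ contain a frame, and the attempt reaches Step 4.

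Let $\A^*$ be as in Lemma~\ref{lem:success}. It contains $S$, $V_j$ and $H$, and hence it contains all the words of our history. Suppose that we have a history $(S,V)$ of length $r<R$, all of whose words lie in $\A^*$. By Claim~\ref{cl:extend}, there is a productive vector
\[
x\in X(S,V)\subseteq\A(S,V)\cap H^\perp\subseteq\A^*\cap H^\perp.
\]
By~\eqref{eq:proj}, we may extend the history by the word $\Pi x$, which lies in $\A^*$ by Lemma~\ref{lem:success}. Continuing in this way, we find a history of length $R$ whose words all lie in $\A^*$.

By (G1) and (T3), the space $\A^*$ contains all but at most $2\sqrt n$ of the vectors $e_i$. A codeword orthogonal to $\A^*$ thus has at most $2\sqrt n$ non-zero entries, and so it is zero by (G3). Lemma~\ref{lem:success} now shows that the attempt succeeds.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:good}]
Call a choice of $h$, $S$, $V$ and $x_{h+1},\dots,x_r$ a \emph{candidate} of length $r$ if it is a history of at least one code. The set $X(S,V_{i-1})$ has at most $n$ members. It is determined by $h$, $S$ and $V_{i-1}$, since $H=\Span V_h$. So, for a given $r\times n$ matrix $V$, the number of candidates is at most
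\[
D=(R+1)(qn)^2n^R=e^{O(R^2)}.
\]
A candidate determines the $r$-dimensional spaces $U$ and $W$. By Lemma~\ref{lem:between}, it is a history of $\bC$ with probability at most $4q^{r^2-rn}$.

By Lemma~\ref{lem:typical}, at most $q^{rn}e^{-R^7/2}$ matrices with $r$ rows are not typical. Hence (G1) fails with probability at most
\[
\sum_{r\le R}q^{rn}e^{-R^7/2}\cdot D\cdot4q^{r^2-rn}=e^{O(R^2)-R^7/2}.
\]

For (G2), fix a candidate of length $r<R$ and a vector $x\in X(S,V)\setminus(U+W)$. Suppose that the candidate is a history of $\bC$ and that $x\in U+\bC^\perp$. Then $x-u\in\bC^\perp$ for one of the $q^r$ vectors $u\in U$. As $x-u\notin W$, the code $\bC$ contains $U$ and its dual contains the $(r+1)$-dimensional space $W+\F(x-u)$. For given $u$, Lemma~\ref{lem:between} bounds the probability of this by $4q^{r^2+r-rn-k}$. The case $x\in W+\bC$ is symmetric, with $n-k\ge k$ in place of $k$. Hence (G2) fails with probability at most
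\[
\sum_{r<R}q^{rn}\cdot D\cdot n\cdot2q^r\cdot4q^{r^2+r-rn-k}=e^{O(R^2)}q^{-k}\le e^{O(R^2)}2^{-R^3}.
\]

Finally, a fixed non-zero vector lies in $\bC$ with probability at most $4q^{-(n-k)}\le4q^{-n/2}$. So (G3) fails with probability at most $(qn)^{2\sqrt n}\cdot4q^{-n/2}\le e^{-n/4}$. The sum of the three bounds is less than $e^{-R^2}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:extend}]
Let $m$ be the number of class vectors of $(S,V)$, and let $a=\min\{r,j\}$. Each of the two coordinates used by the seed forms a class on its own. By (T1), every non-zero vector of $\F^a$ occurs as a column of $V_a$ at some other coordinate. Hence
\[
m\ge2+\frac{q^a-1}{|T|}\ge2+\frac{q^a-1}{q-1}.
\]
If $r\le j$, this gives $m\ge2^r+1>2r$. If $r>j$, it gives $m\ge R^7>2r$. Since $H\subseteq U\cap W$, we obtain
\[
\dim\big(\A(S,V)\cap H^\perp\big)\ge m-h>2r-h\ge\dim(U+W).
\]
So some $x\in X(S,V)$ lies outside $U+W$, and it is productive by (G2).

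Now let $x$ be any productive vector, and let $v\in C\cap(x+C^\perp)$. Then $v\notin U$. Also $x\notin U+W$, because $W\subseteq C^\perp$. By (G2) we have $x\notin W+C$, and therefore $x-v\notin W$. Both lists thus remain linearly independent.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}: Small Dimension}\label{sc:small}

We now assume that $4j\le k<R^3$. For a subspace $\A\le\F^n$, let
\[
\rho(\A)=\dim(\A+C^\perp)-\dim C^\perp.
\]
This is the rank of the matrix of products $\langle v,y\rangle$, where $v$ runs through a basis of $C$ and $y$ runs through a basis of $\A$. We first express the failure of Step 2 in terms of this rank, and then show that a small rank is unlikely.

\begin{claim}\label{cl:stuck}
Suppose that an attempt with a seed of size $s$ fails in Step 2, when the list $V$ has $a$ members. Then $s\le a<j$ and $\rho(\A(V))\le a$.
\end{claim}

\begin{proof}
Put $\A=\A(S,V)$. The space $H^\perp$ contains $C^\perp$ and has codimension $h$, so $\rho(\A\cap H^\perp)\ge\rho(\A)-h$. As there is no productive vector, $\A\cap H^\perp$ is contained in $\Span V+C^\perp$. Since $\Span V\cap C^\perp=H$, this gives $\rho(\A\cap H^\perp)\le a-h$. Hence $\rho(\A)\le a$. It remains to note that $\A$ contains both $\A(V)$ and the seed, and that $\rho(\Span S)=s$.
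\end{proof}

For $a<j$, let $\mathcal S_a$ be the event that $\bC$ contains a linearly independent list $V$ of $a$ words such that every vector of $\F^a$ occurs as a column of $V$, and $\rho(\A(V))\le a$.

\begin{claim}\label{cl:rank}
For $5\le a<j$, we have $\PP(\mathcal S_a)\le16q^{-k(a+2)}$.
\end{claim}

\begin{proof}
Let $m=(q^a-1)/|T|$, so that $m\ge2^a-1$. Call a $k\times n$ matrix $V$ \emph{deficient} if every vector of $\F^a$ occurs as a column of $V_a$, and the products of the last $k-a$ rows with the $m$ class vectors of $V_a$ form a matrix of rank at most $a$.

Choose $V$ uniformly at random and expose $V_a$. If all columns occur, then the matrix of products is a uniformly random $(k-a)\times m$ matrix. It has rank at most $a$ only if all its rows lie in some $a$-dimensional subspace of $\F^m$. So $V$ is deficient with probability at most
\[
\gauss ma q^{-(k-a)(m-a)}\le4q^{-(k-2a)(m-a)}.
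\]
A code for which $\mathcal S_a$ holds has at least $q^{k(k-a)}/4$ deficient ordered bases, namely all the extensions of the list in the definition of $\mathcal S_a$. There are at least $q^{k(n-k)}$ codes in total. Therefore
\[
\PP(\mathcal S_a)\le\frac{4q^{kn-(k-2a)(m-a)}}{q^{k(n-k)}\cdot q^{k(k-a)}/4}=16q^{ak-(k-2a)(m-a)}.
\]
Since $k\ge4a$, the exponent is at most $-k(2^a-1-3a)/2$. For $a\ge5$ we have $2^a\ge5a+5$, so the exponent is at most $-k(a+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\mathcal E$ be the event that some ordered basis of $\bC$ is not typical. By Lemma~\ref{lem:typical} and~\eqref{eq:gauss},
\[
\PP(\mathcal E)\le\frac{q^{kn}e^{-R^7/2}}{q^{k(n-k)}}\le q^{R^6}e^{-R^7/2}\le e^{-R^2}.
\]
Assume that $\mathcal E$ does not occur, and consider an attempt with a seed of size $s$.

Suppose that the attempt completes Step 2, with the list $V_j$. Extend $V_j$ to an ordered basis of $\bC$. By (T2), no non-zero codeword is orthogonal to $\A(V_j)$. In particular, the class vectors of $V_j$ contain a frame, and the attempt reaches Step 4. Since $\A(V_j)\subseteq\A^*$, it succeeds by Lemma~\ref{lem:success}.

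So an attempt can only fail in Step 2. This step is empty if $h\ge j$, and by Claim~\ref{cl:stuck} it cannot fail if $s=j$. This proves (a).

If Step 2 does fail, then Claim~\ref{cl:stuck} gives a linearly independent list $V$ of $a$ codewords with $s\le a<j$ and $\rho(\A(V))\le a$. This list extends to an ordered basis, so by (T1) every vector of $\F^a$ occurs among its columns. Thus $\mathcal S_a$ holds. For $s\ge5$, Claim~\ref{cl:rank} bounds the probability that this happens for some $a\ge s$ by
\[
\sum_{a\ge s}16q^{-k(a+2)}\le32q^{-k(s+2)},
\]
which proves (b).
\end{proof}

\end{document}
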